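\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SM}{\mathfrak{S}}

\begin{document}

\title{A short proof of a binary mutation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13F60. Secondary: 15A15.}

\begin{abstract}
We give a short proof of Casals' theorem that mutation of a skew-symmetric
integer matrix preserves the determinant of its symmetrization modulo $4$.
The residues before and after a mutation are the values at $1$ and $-1$ of one
palindromic Laurent polynomial, and such values always agree modulo $4$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to reprove the main theorem of \cite{Cas24} from
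the fact that a matrix and its transpose have the same determinant. The proof
takes two short paragraphs, quotes no earlier result, and treats mutations and
arbitrary permutations in the same step.\\

{\bf Scientific context}. Matrix mutation was introduced in
\cite[Section 4]{FZ02}. We use its description as a matrix product, cf.~\cite{FWZ,Cas24}.
Given a skew-symmetric $B=(b_{ij})\in M_n(\Z)$ and an index $k$, let $M_k$ be the
matrix whose $k$th row is $-e_k$ and whose $i$th row, for $i\neq k$, is
$$e_i+\max(0,-b_{ik})\,e_k.$$
Then $\det(M_k)=-1$, and the mutation of $B$ at $k$ is $\mu_k(B):=M_kBM_k^t$.

\begin{definition}
We call $B'$ mutation equivalent to $B$ if $B'=PB''P^t$, where $P$ is a
permutation matrix and $B''$ results from $B$ by finitely many
mutations.\hfill$\Box$
\end{definition}

Deciding mutation equivalence is an open problem, cf.~\cite[Problem 2.8.2]{FWZ}.
Casals \cite{Cas24} found an invariant $\delta$ which, in odd size, can separate
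matrices that are congruent over $\Z$. His proof of invariance uses four lemmas.
They describe how the symmetrization of $B$ changes, separately under an adjacent
transposition and under a mutation, and they control the effect on the
determinant through its first-order expansion and the parity of a trace
involving the adjugate.

Other proofs have appeared since, as part of more general results.
Seven and \"Unal \cite[Theorem 1.7]{SU25} obtain the theorem from normal forms
modulo $4$ for symmetric matrices with even diagonal. Huang and Ma \cite{HM26}
extend it to skew-symmetrizable matrices: they compute the mutated entries and
correct them one pair at a time by Laplace expansion, an approach also suggested
by L.~Shen in \cite[Remark 2.4]{Cas24}. Zhang \cite[Theorems A and C]{Zha26}
expresses $\delta$ through mutation invariant quadratic forms and pairings over
$\mathbb{F}_2$. The proof below needs no adjugates, minors or normal forms, no
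formula for the entries of $\mu_k(B)$, and no reduction to transpositions.\\

{\bf The invariant and the main result}. For a skew-symmetric $B\in M_n(\Z)$, let
$V(B)$ be the upper triangular matrix which has $1$'s on the diagonal and agrees
with $B$ above it. Thus $B=V(B)-V(B)^t$.

\begin{definition}[\cite{Cas24}]
Set $\SM(B):=V(B)+V(B)^t$, and let $\delta(B)\in\Z/4\Z$ be the residue of
$\det(\SM(B))$.\hfill$\Box$
\end{definition}

\begin{thm}[{\cite[Theorem 1.6]{Cas24}}]\label{thm:main}
Mutation equivalent skew-symmetric matrices $B,B'\in M_n(\Z)$ satisfy
$\delta(B)=\delta(B')$.
\end{thm}

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:comments}
gives an example, recovers some later results by the same argument, and
indicates which ingredients come from earlier work.\\

{\bf Notation}. We write $M_n(\Z)$ for the ring of $n\times n$ integer matrices,
$Y^t$ for the transpose of $Y$, and $e_1,\ldots,e_n$ for the standard row vectors.
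The symbol $\equiv$ between matrices is meant entrywise.

\section{Invariance of $\delta(B)$}\label{sec:proof}

\subsection{One lemma about matrices}

\begin{lemma}\label{lem:main}
If $W=(w_{ij})\in M_n(\Z)$ has odd diagonal entries, then
$$\det(\SM(W-W^t))\equiv\det(W+W^t)\pmod 4.$$
\end{lemma}

\begin{proof}
Write $W=U+L$, with $U$ upper triangular and $L$ strictly lower triangular, and set
$$A(z):=U+U^t+zL+z^{-1}L^t.$$
Then $A(1)=W+W^t$. The symmetric matrix $A(-1)$ has entries $w_{ij}-w_{ji}$ above
the diagonal and $2w_{ii}$ on it, so $A(-1)\equiv\SM(W-W^t)\pmod 4$. Since
$A(z)^t=A(z^{-1})$, the Laurent polynomial $\det A(z)$ is palindromic:
$$\det A(z)=c_0+\sum_{m\geq1}c_m(z^m+z^{-m}),\qquad c_m\in\Z.$$
Hence $\det A(1)-\det A(-1)=4(c_1+c_3+c_5+\cdots)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
It is enough to treat $B'=XBX^t$, where $X$ is a permutation matrix or some $M_k$.
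Put $W:=XV(B)X^t$, so that $W-W^t=B'$ and $W+W^t=X\SM(B)X^t$. The $i$th row $x$ of
$X$ is either $\pm e_j$ for some $j$, or $e_i-b_{ik}e_k$ with $i\neq k$.
Accordingly, $w_{ii}=xV(B)x^t$ is either $1$ or $1+b_{ik}^2\pm b_{ik}^2$, so it is
odd. By Lemma \ref{lem:main} and $\det(X)=\pm1$,
$$\det(\SM(B'))\equiv\det(X\SM(B)X^t)=\det(\SM(B))\pmod 4.\eqno\Box$$

\section{Examples and comments}\label{sec:comments}

\subsection{A $3\times3$ example}
Let $b_{12}=b_{13}=b_{23}=1$ and $X=M_2$. Then
$$W=\begin{pmatrix}1&-1&2\\0&1&-2\\0&-1&3\end{pmatrix},\qquad
A(z)=\begin{pmatrix}2&-1&2\\-1&2&-2-z^{-1}\\2&-2-z&6\end{pmatrix},$$
and $\det A(z)=8-2(z+z^{-1})$. The value at $z=1$ is $\det(\SM(B))=4$. The value at
$z=-1$ is $12$, which is congruent modulo $4$ to $\det(\SM(\mu_2(B)))=0$. In
particular, the theorem fails modulo $8$.

\subsection{Other companions and even size}
Let $C\in M_n(\Z)$ be symmetric, with $2$'s on the diagonal and
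$C\equiv B\pmod 2$. For instance, $C$ can be any quasi-Cartan companion of $B$.
Lemma \ref{lem:main} for $W=(C+B)/2$ gives $\det(C)\equiv\delta(B)\pmod 4$, as
proved for companions in \cite[Corollary 1.8]{SU25}.

For even $n$, transposition shows that $z^{-n/2}\det(V(B)+zV(B)^t)$ is a
palindromic Laurent polynomial. Comparing its values at $\pm1$ as before gives
$$\delta(B)\equiv(-1)^{n/2}\det(B)\pmod 4.$$
This identity is also known. It follows from \cite[Corollary 1.3]{SU25}, and
\cite[Section 1.2]{Zha26} attributes its skew-symmetrizable version to
Tang.\footnote{We know Tang's work only through the account in \cite{Zha26}, and
have not compared its arguments with ours.}

\subsection{Case of skew-symmetrizable matrices}
The same proof gives the extension of Theorem \ref{thm:main} in \cite{HM26}.
Let $B\in M_n(\Z)$, and let $D$ be a positive diagonal matrix with $DB$
skew-symmetric. Replace transposition by the involution $Y^*:=D^{-1}Y^tD$. It
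reverses products, preserves determinants and diagonal entries, and exchanges
upper and lower triangular matrices.

Define $V=V(B)$ and $M_k$ as before. Both $V^*$ and $M_k^*$ are integral: the
entries of $V^*$ below the diagonal are $-b_{ij}$, and the off-diagonal entries in
row $k$ of $M_k^*$ are $\max(0,b_{kj})$. We have $B=V-V^*$ and
$\mu_k(B)=M_kBM_k^*$. Set $\SM(B):=V+V^*$. Then $D^{1/2}\SM(B)D^{-1/2}$ is the
symmetrization used in \cite{HM26}; this integral model is due to Tang,
cf.~\cite[Section 2.2]{Zha26}.

If $W$ and $W^*$ are both integral, then so are their triangular parts, and
Lemma \ref{lem:main} holds with $*$ in place of $t$, by the same matrix $A(z)$
and the symmetry $A(z)^*=A(z^{-1})$. For a mutation, apply it to $W=M_kVM_k^*$,
whose $i$th diagonal entry is $1$ or $1-2b_{ik}b_{ki}$. For a permutation $P$,
apply it to $W=PVP^t$, with $D$ replaced by $PDP^t$.

\subsection{Comparison to earlier arguments}
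The matrix $M_kV(B)M_k^t$ and the parity of its diagonal already appear in
\cite[Lemma 2.2]{Cas24}. That parity also expresses the known mutation invariance
of a quadratic form over $\mathbb{F}_2$, cf.~\cite[Proposition 1.5]{SU25} and the
references there. The statement of Lemma \ref{lem:main} can likewise be deduced
from \cite[Lemma 2.3]{Cas24} or \cite[Corollary 1.3]{SU25}. What we add is the
matrix $A(z)$, which joins the two symmetrizations and whose symmetry replaces
the determinant computations in those papers.

The last step in the proof of the lemma is borrowed from knot theory.
Transposing a Seifert matrix shows that the normalized Alexander polynomial
$\Delta$ of a knot is palindromic \cite[Chapter 6]{Lic97}, whence the classical
congruence $\Delta(-1)\equiv\Delta(1)\pmod 4$. Casals relates $\delta$ to
$\Delta(-1)$ for plabic fences in \cite[Section 3.5]{Cas24}. Fomin and Neville
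\cite[Section 8]{FN24} define an Alexander polynomial for any cyclically ordered
quiver, prove its symmetry, and note that its value at $-1$ yields $\delta$. Their
polynomial is attached to one ordered quiver and is invariant under proper
mutations. By contrast, $\det A(z)$ is attached to the passage from $B$ to $B'$,
and it is available for every mutation and every permutation.

\end{document}
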